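# Black-Box Variational Inference without Log-Concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black-box variational inference (BBVI) fits a Gaussian to a target density by stochastic gradient steps on the Kullback–Leibler (KL) divergence. Its gradient noise is unbounded, and its convergence theory is largely confined to log-concave targets. Guarantees for other targets have required (i) exact Gaussian expectations, (ii) quadratic growth of the potential, or (iii) bounded iterates. We remove all three requirements and assume only that the log-density has a Lipschitz gradient. For every such target, proximal BBVI with one sample per step finds an $\epsilon$-stationary point in $\tilde{\mathcal O}(\epsilon^{-4})$ steps. Apart from logarithms, the bound depends only on the smoothness constant, the dimension, the oracle noise and the initial KL divergence. For the Cholesky family, we show that no constant stepsize improves its dependence on the dimension and the horizon. With decreasing stepsizes, the iterates converge almost surely to a single stationary Gaussian. A variance-reduced variant needs only $\tilde{\mathcal O}(\epsilon^{-3})$ gradient evaluations.

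## I. Introduction

Variational inference replaces a probability density $\pi\propto e^{-V}$ on $\mathbb R^d$ by a tractable approximation. With a Gaussian family, the task is
$$\min_{w=(m,C)}F(w):=\mathrm{KL}(q_w\,\|\,\pi),\qquad q_w=\mathcal N(m,CC^\top),\tag{1}$$
which is equivalent to maximizing the evidence lower bound. BBVI [1]–[3] solves (1) by evaluating $\nabla V$ at samples from the current Gaussian. It is the standard variational method in probabilistic programming systems.

For log-concave targets, the theory is well developed. Building on the variance and smoothness bounds of [4], [5], convergence rates were proved for proximal and projected BBVI in [6], [7], and for a Bures–Wasserstein method in [8]. Later work addressed the dimension dependence [9], Hessian-based estimators [10], acceleration [11], last iterates [12], and natural gradients [13].

Many targets are not log-concave. Examples include Student-$t$ laws, robust regression posteriors, and Gaussian mixtures with a common covariance, all of which have smooth log-densities. For such targets the natural goal is a stationary point of (1). The available guarantees use one of three further conditions:

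(i) exact Gaussian expectations [8], which a black-box method cannot compute;

(ii) quadratic growth of $V$ [7], [14], which excludes heavy tails; or

(iii) bounded iterates [15] or a compact parameter domain [16].

The recent paper [15] names condition (iii) as a limitation of the nonconvex theory. It has thus remained open whether BBVI converges for every smooth target. We prove that it does.

### A. Main Contributions

(i) We bound the second moment of the gradient estimator by the value of the objective. The size of the covariance enters only through a logarithm, and an induction controls both quantities along the iterates.

(ii) We prove an $\tilde{\mathcal O}(T^{-1/2})$ bound on the squared stationarity measure for the unmodified proximal algorithm of [5]–[7] (Theorem 1). A lower bound for the Cholesky family shows that Gaussian targets already attain this rate, including its dependence on $d$ (Theorem 2).

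(iii) We prove that the iterates are almost surely bounded and converge to one stationary point (Theorem 3). No regularity of $V$ beyond smoothness is needed.

(iv) We improve the rate to $\tilde{\mathcal O}(T^{-2/3})$ by variance reduction (Theorem 4). This exponent is better than the one previously known even under quadratic growth.

### B. Organization and Notations

Section II explains why earlier arguments do not apply. Sections III and IV give the setting and the algorithms. Section V contains the supporting estimates, Section VI the theorems, and Section VII the conclusions.

**Notations:** The factor $C$ lies in a space $\mathcal S$ of $d\times d$ matrices that are diagonal (the *mean-field* family), lower triangular (the *Cholesky* family), or symmetric (the *symmetric* family). Let $P$ be the orthogonal projection onto $\mathcal S$. On $\mathbb R^d\times\mathcal S$ we use $\|w\|^2=\|m\|^2+\|C\|_F^2$. The open convex set $\mathcal W$ consists of all $(m,C)$ for which the eigenvalues of $C$ are positive.

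Throughout, $u\sim\mathcal N(0,I_d)$ and $x_w(u)=m+Cu$. The map $w\mapsto x_w(u)$ is linear, and $\mathbb E\|x_w(u)\|^2=\|w\|^2$. We write $\|Y\|_{L^2}=(\mathbb E\|Y\|^2)^{1/2}$, and $\tilde{\mathcal O}$ hides logarithmic factors.

## II. Existing Assumptions and Challenges

BBVI uses the reparameterization estimator
$$g(w;u)=\big(G,\;P(Gu^\top)\big),\qquad G=\nabla V(x_w(u)).\tag{2}$$

### A. The Quadratic Variance Bound

If $\nabla V$ is $\beta$-Lipschitz and vanishes at $\bar x$, then [4], [6]
$$\mathbb E\|g(w;u)\|^2\le(d+3)\beta^2\big(\|m-\bar x\|^2+\|C\|_F^2\big).\tag{3}$$
In the convex case, the squared distance to a minimizer is a Lyapunov function and absorbs (3). In the nonconvex case the Lyapunov function is the objective, which need not control distances.

This loss is real for general problems. Under noise bounds of the form (3), finding an $\epsilon$-stationary point takes $\Omega(\epsilon^{-6})$ queries, and $\Omega(\epsilon^{-4})$ under mean-square smoothness [17]. Better rates must use the structure of (1).

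### B. Quadratic Growth and Bounded Iterates

One remedy assumes that $V-\min V$ is at least $\frac\mu2$ times the squared distance to the minimizers of $V$. This leads to the expected-smoothness condition of [18], and to an $\mathcal O(\epsilon^{-4})$ complexity that degrades with $\beta/\mu$ [7], [14]. The other remedy assumes that the iterates stay bounded [15]. The following target shows what is lost.

**Example 1.** Let $V(x)=\log(1+x_1^2)+x_2^2/2$ on $\mathbb R^2$. Then $V$ is $2$-smooth and $e^{-V}$ is integrable. However, $V$ is neither convex nor quadratically growing, and the variance of (2) is unbounded. The right-hand side of (3) can be exponentially large in $F(w)$.

*Proof.* The second derivative of $\log(1+r^2)$ has range $[-1/4,2]$. The only minimizer of $V$ is $0$, and $V(r,0)/r^2\to0$ as $r\to\infty$. At $w=((0,r),I)$, one entry of $g$ is $(r+u_2)u_2$, whose variance is $r^2+2$. At $w=((r,0),I)$, Jensen's inequality gives $F(w)\le\log(2+r^2)+\mathcal O(1)$, while the bound in (3) exceeds $r^2$. ∎

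## III. Problem Formulation

We impose one assumption on the target and one on the oracle.

**Assumption 1.** The gradient $\nabla V$ is $\beta$-Lipschitz, and $\int e^{-V}<\infty$.

**Assumption 2.** A query at $x$ returns an unbiased estimate $G$ of $\nabla V(x)$, using fresh randomness, with $\mathbb E\|G-\nabla V(x)\|^2\le\sigma^2$.

Exact gradients correspond to $\sigma=0$. When $\sigma>0$, the oracle's answer is used as $G$ in (2).

Let $\ell(w)=\mathbb E V(x_w(u))$. Let $h(w)=-\log\det C$ on $\mathcal W$, and $h=+\infty$ elsewhere. Then
$$F=\ell+h+\text{constant},\qquad F\ge F^*:=\inf F\ge0.\tag{4}$$
The function $h$ is closed, convex, and differentiable on $\mathcal W$. Also $\mathbb E g(w;u)=\nabla\ell(w)$, and $\nabla\ell$ is $\beta$-Lipschitz (Appendix A).

Since $F$ is not smooth near the boundary of $\mathcal W$, we use its Moreau envelope
$$\Phi(w)=\min_v\{F(v)+\beta\|v-w\|^2\}.\tag{5}$$
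The minimand is closed and strongly convex, so it has a unique minimizer $\hat w\in\mathcal W$. It satisfies $\nabla F(\hat w)=2\beta(w-\hat w)$. Following [22], we measure stationarity by
$$\mathcal G(w)=\|\nabla F(\hat w)\|=2\beta\|w-\hat w\|.\tag{6}$$
Thus $q_w$ is within $2$-Wasserstein distance $\mathcal G(w)/(2\beta)$ of a Gaussian at which the gradient has norm $\mathcal G(w)$. We also obtain bounds on $\|\nabla F(w)\|$ itself.

## IV. Algorithm Design

Let $p_\gamma(y)=(y+\sqrt{y^2+4\gamma})/2$. The map $\operatorname{prox}_{\gamma h}$ applies $p_\gamma$ to the diagonal entries of $C$, or to its eigenvalues in the symmetric family. It changes nothing else [5], [11]. It is nonexpansive, and
$$v=\operatorname{prox}_{\gamma h}(y)\iff v\in\mathcal W\ \text{ and }\ y=v+\gamma\nabla h(v).\tag{7}$$

Both algorithms start from a fixed $w_0=(m_0,C_0)\in\mathcal W$. The first is the method of [5]–[7]. The second replaces its estimator by the recursive momentum estimator of [23].

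> **Algorithm 1 (Proximal BBVI).** For $t=0,1,\dots$:
> 1. Draw $u_t\sim\mathcal N(0,I_d)$ and compute $g_t=g(w_t;u_t)$.
> 2. Set $w_{t+1}=\operatorname{prox}_{\gamma_th}(w_t-\gamma_tg_t)$.

> **Algorithm 2 (Variance-reduced BBVI).** Let $v_0$ be the average of $\lceil1/\lambda\rceil$ independent copies of $g(w_0;u)$. For $t=0,\dots,T-1$:
> 1. Set $w_{t+1}=\operatorname{prox}_{\gamma h}(w_t-\gamma v_t)$.
> 2. Draw $u_{t+1}\sim\mathcal N(0,I_d)$ and set $v_{t+1}=g(w_{t+1};u_{t+1})+(1-\lambda)\big(v_t-g(w_t;u_{t+1})\big)$.

## V. Preliminary Convergence Analysis

The analysis has three steps. First, the KL divergence bounds the mean square of $\nabla V$. Second, a change of measure handles the factor $u$ in (2) at a logarithmic cost. Third, an induction bounds the objective and the growth of $C_t$ together.

Bounding gradient noise by the objective value is the idea behind expected smoothness [18]. An induction on the optimality gap was used in [19] to close such a bound for distributed zeroth-order methods, and Lemma 4 uses the same device.

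Define
$$D=F(w_0)+\frac d2+\frac{\sigma^2}{8\beta},\qquad \Lambda_t=\kappa+8\log\big(1+\sqrt\beta\,\|C_0\|_{\rm op}+2t\big),\tag{8}$$
where
$$\kappa=\begin{cases}3+4\log d&\text{for the mean-field family,}\\ 1+2d&\text{for the other two families.}\end{cases}\tag{9}$$
Also write $\Delta=F(w_0)-F^*\le D$ and $S(w)=\mathbb E\|\nabla V(x_w(u))\|^2$.

### A. Lyapunov Analysis

The first lemma is known in the sampling literature [21, Lemma C.3]. It follows from the sub-Gaussianity of the score [20].

**Lemma 1.** Under Assumption 1, every $w\in\mathcal W$ satisfies
$$S(w)\le4\beta\big(F(w)+d/2\big).\tag{10}$$

*Proof.* See Appendix B. ∎

Lemma 1 alone does not bound the estimator, since $G$ and $u$ are dependent. Decoupling them by the Cauchy–Schwarz inequality would bring back a power of $\|C\|$. The next lemma avoids this.

**Lemma 2.** Suppose that Assumptions 1 and 2 hold. Let $M\ge1/2$ and $t\ge0$. Let $w$ be a random point of $\mathcal W$, independent of the fresh sample, with
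$$\mathbb E S(w)+\sigma^2\le8\beta M,\qquad\|w-w_0\|_{L^2}\le2t\sqrt{M/\beta}.$$
Then
$$\mathbb E\|g(w;u)\|^2\le8\beta M\Lambda_t.\tag{11}$$
If $\sigma=0$, then all fixed $w,w'$ also satisfy
$$\mathbb E\|g(w;u)-g(w';u)\|^2\le\Lambda_1\beta^2\|w-w'\|^2.\tag{12}$$

*Proof.* See Appendix C. ∎

The envelope $\Phi$ serves as the Lyapunov function. Inequalities (13b) and (13c) below follow the argument of [22].

**Lemma 3.** Suppose that Assumptions 1 and 2 hold. Fix $w\in\mathcal W$ and $0<\gamma\le1/(2\beta)$, and let $g=g(w;u)$ and $w^+=\operatorname{prox}_{\gamma h}(w-\gamma g)$. Then
$$S(w)\le8\beta\big(\Phi(w)+d/2\big),\tag{13a}$$
$$\mathbb E\|w^+-\hat w\|^2\le(1-\beta\gamma)^2\|w-\hat w\|^2+\gamma^2\mathbb E\|g\|^2,\tag{13b}$$
$$\mathbb E\Phi(w^+)\le\Phi(w)-\tfrac38\gamma\,\mathcal G(w)^2+\beta\gamma^2\mathbb E\|g\|^2.\tag{13c}$$
For the mean-field and symmetric families, in addition,
$$\min\{\|\nabla F(w)\|^2,\beta\}\le9\,\mathcal G(w)^2.\tag{13d}$$

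*Proof.* See Appendix D. ∎

### B. Bound on the Optimality Gap

The noise depends on the objective and on the distance travelled, and both depend on the earlier noise. The following induction resolves this circularity.

**Lemma 4.** Under Assumptions 1 and 2, run Algorithm 1 with deterministic stepsizes $0<\gamma_t\le1/(2\beta)$. Define $M_0=D$ and $M_{t+1}=(1+8\beta^2\gamma_t^2\Lambda_t)M_t$. Then, for all $t$ and $T$,
$$\mathbb E\Phi(w_t)+\frac d2+\frac{\sigma^2}{8\beta}\le M_t,\tag{14a}$$
$$\|w_t-w_0\|_{L^2}\le2t\sqrt{M_t/\beta},\tag{14b}$$
$$\mathbb E\|g_t\|^2\le8\beta M_t\Lambda_t,\tag{14c}$$
$$\frac38\sum_{t=0}^{T-1}\gamma_t\,\mathbb E\mathcal G(w_t)^2\le\Delta+M_T-D.\tag{15}$$

*Proof.* Since $\Phi\le F$, (14a) and (14b) hold at $t=0$. Suppose that they hold at $t$. By (13a), $\mathbb ES(w_t)+\sigma^2\le8\beta M_t$. Lemma 2 therefore gives (14c) at $t$, and hence
$$\beta\gamma_t^2\,\mathbb E\|g_t\|^2\le M_{t+1}-M_t.$$
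Inserting this into (13c) proves (14a) at $t+1$.

Since $F\ge0$, we have $\beta\,\mathbb E\|w_t-\hat w_t\|^2\le\mathbb E\Phi(w_t)\le M_t$. Then (13b) gives
$$\beta\,\mathbb E\|w_{t+1}-\hat w_t\|^2\le M_t+(M_{t+1}-M_t)=M_{t+1}.$$
Thus $\|w_{t+1}-w_t\|_{L^2}\le2\sqrt{M_{t+1}/\beta}$. As $M_t$ is increasing, (14b) follows at $t+1$.

Finally, summing (13c) and using $F^*\le\Phi\le F$ gives (15). ∎

## VI. Main Results

### A. Finite-Time Rate

**Theorem 1.** Under Assumptions 1 and 2, run Algorithm 1 with $\gamma_t=c/(\beta\sqrt{\Lambda_TT})$, where $T\ge1$ and $0<c\le1/4$. Then
$$\frac1T\sum_{t=0}^{T-1}\mathbb E\mathcal G(w_t)^2\le\frac{8\beta}3\Big(\frac\Delta c+11cD\Big)\sqrt{\frac{\Lambda_T}T}.\tag{16}$$
For $c=1/4$, the right-hand side is at most $18\beta D\sqrt{\Lambda_T/T}$. For the mean-field and symmetric families, the average of $\mathbb E\min\{\|\nabla F(w_t)\|^2,\beta\}$ is at most nine times the right-hand side of (16).

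*Proof.* Since $\Lambda_t\le\Lambda_T$ for $t\le T$, we have $M_T\le De^{8c^2}$. The inequality $e^x-1\le1.3x$ on $[0,1/2]$ gives $M_T-D\le11c^2D$. Now divide (15) by $\frac38\gamma_0T$ to obtain (16). The remaining claims follow from $\Delta\le D$ and (13d). ∎

**Remark 1.** The choice $c=1/4$ requires no knowledge of $F(w_0)$, $\sigma$, or the tails of $\pi$. Suppose that $\sigma=0$ and $F(w_0)=\mathcal O(d)$. Then $\tilde{\mathcal O}(\beta^2d^3\epsilon^{-4})$ steps make the left-hand side of (16) at most $\epsilon^2$. For the mean-field family, $\tilde{\mathcal O}(\beta^2d^2\epsilon^{-4})$ steps suffice. A logarithmic noise factor for that family was obtained in [9] under strong log-concavity.

**Remark 2.** For the symmetric family, $\|\nabla F\|$ is equivalent to the Bures–Wasserstein gradient norm used in [8]. Let $A=\mathbb E_{q_w}\nabla^2V-C^{-2}$. The covariance components of the two gradients have norms $\|AC+CA\|_F/2$ and $\|AC\|_F$, and the mean components coincide. In an eigenbasis of $C$, the inequalities $(a+b)^2/4\le(a^2+b^2)/2\le(a+b)^2/2$ for $a,b>0$ show that the norms agree within a factor $\sqrt2$. Thus Theorem 1 is a single-sample counterpart of the exact-expectation guarantee in [8].

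The next result shows that the rate is sharp for this algorithm.

**Theorem 2.** Consider the Cholesky family with $\sigma=0$. Let $T\ge d\ge2$ and $0<\gamma\le1/\beta$. There are a Gaussian target satisfying Assumption 1 and an initial point with $F(w_0)\le d$ and $\sqrt\beta\|C_0\|_{\rm op}\le2T^{1/4}$ such that Algorithm 1 with $\gamma_t=\gamma$ satisfies
$$\frac1T\sum_{t=0}^{T-1}\mathbb E\mathcal G(w_t)^2\ge\frac{\beta d}{100}\sqrt{\frac dT}.\tag{17}$$

*Proof.* By rescaling $x$, assume $\beta=1$. For $V=\mu\|x\|^2/2$ with $\mu\le1$, we have $F=\mu\|w\|^2/2+h+\text{constant}$. Problem (5) then separates over coordinates, and
$$\mathcal G(w)^2\ge\frac49\mu^2\Big(\|m\|^2+\sum_{j<i}C_{ij}^2\Big).$$

*Case 1: $\gamma\le1/\sqrt{dT}$.* Take $\mu=\frac12\sqrt{d/T}$, $C_0=\mu^{-1/2}I$, and $\|m_0\|^2=2d/\mu$. Then $F(w_0)=d$. We have $\mathbb Em_t=(1-\gamma\mu)^tm_0$ and $\gamma\mu\le1/(2T)$. Hence $\|\mathbb Em_t\|\ge\|m_0\|/2$ for $t<T$, and
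$$\mathbb E\mathcal G(w_t)^2\ge\frac29\mu d=\frac d9\sqrt{d/T}.$$

*Case 2: $\gamma>1/\sqrt{dT}$.* Take $\mu=1$ and $w_0=(0,I)$, so that $F(w_0)=0$. Write $X=m+Cu$. A diagonal entry is updated by $C_{ii}^+=p_\gamma(C_{ii}-\gamma X_iu_i)$. The function $p_\gamma$ is convex and increasing, and $p_\gamma(1-\gamma)=1$. Jensen's inequality gives $\mathbb EC_{ii}^+\ge p_\gamma((1-\gamma)\mathbb EC_{ii})$. By induction, $\mathbb EC_{ii}\ge1$ at all times.

For $j<i$, the update is $C_{ij}^+=C_{ij}-\gamma X_iu_j$. Given $w$, the product $X_iu_j$ has mean $C_{ij}$. Its variance is at least $C_{ii}^2$, because $C_{ii}u_iu_j$ is uncorrelated with its other terms. Therefore
$$\mathbb E(C_{ij}^+)^2\ge(1-\gamma)^2\,\mathbb EC_{ij}^2+\gamma^2 .$$
At time $t$ this gives $\mathbb EC_{ij}^2\ge\frac\gamma2(1-e^{-2\gamma t})$. The latter is at least $0.3\gamma$ for $t\ge T/2$, since $\gamma T\ge1$. There are at least $d^2/4$ such entries and at least $T/3$ such times. The average in (17) is thus at least $\gamma d^2/90$, which proves the claim. ∎

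On these instances $D\le3d/2$ and $\Lambda_T=\mathcal O(d+\log T)$. Theorems 1 and 2 therefore match up to a universal constant whenever $d\le T\le e^d$.

### B. Convergence of the Iterates

Boundedness of the iterates, which is a hypothesis in [15], becomes a conclusion here.

**Theorem 3.** Under Assumptions 1 and 2, run Algorithm 1 with deterministic stepsizes satisfying
$$0<\gamma_t\le\frac1{2\beta},\qquad\sum_t\gamma_t=\infty,\qquad\sum_t\gamma_t^2\log(t+2)<\infty.$$
Almost surely, the iterates stay in a compact subset of $\mathcal W$ and $\nabla F(w_t)\to0$. If $\gamma_t=\gamma_0(t+1)^{-\alpha}$ with $\alpha\in(3/4,1]$, then $w_t$ converges almost surely to a point $w_\infty\in\mathcal W$ with $\nabla F(w_\infty)=0$.

*Proof.* See Appendix E. ∎

**Remark 3.** The stationary points need not be isolated. Convergence to one of them holds because Gaussian smoothing makes $F$ real analytic, so the Łojasiewicz inequality applies. Its use for stochastic gradient methods is developed in [24]–[26]. Those works treat smooth unconstrained problems and assume that the iterates do not escape; some allow a wider range of $\alpha$.

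### C. Variance Reduction

**Theorem 4.** Suppose that Assumption 1 holds and $\sigma=0$. Let $T\ge9\Lambda_T$, and run Algorithm 2 with
$$\lambda=(9\Lambda_TT^2)^{-1/3},\qquad\gamma=\frac1{4\beta}\sqrt{\lambda/\Lambda_T}.$$
Then it evaluates $\nabla V$ at most $3T$ times, and for each of the three families,
$$\frac1T\sum_{t=1}^T\mathbb E\|\nabla F(w_t)\|^2\le180\,\beta D\Big(\frac{\Lambda_T}T\Big)^{2/3}.\tag{18}$$

*Proof.* See Appendix F. ∎

**Remark 4.** Bound (18) concerns the untruncated gradient at the iterates themselves. When $F(w_0)=\mathcal O(d)$, it gives complexity $\tilde{\mathcal O}(\beta^{3/2}d^{5/2}\epsilon^{-3})$, or $\tilde{\mathcal O}(\beta^{3/2}d^{3/2}\epsilon^{-3})$ for the mean-field family. The exponent of $\epsilon$ is below the lower bound of [17] for general noise of the form (3).

## VII. Conclusions

Smoothness of the log-density suffices for BBVI to converge, both in finite time and along almost every trajectory. The reason is that the KL objective controls the noise of its own gradient estimator. The guarantees concern stationarity and do not assert global optimality. Theorem 2 applies only to Algorithm 1 with a constant stepsize, and we do not prove that $\epsilon^{-3}$ is optimal among all algorithms. That question remains open, as does the extension to potentials that are only locally smooth.

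## Appendix

### A. Technical Preliminaries

For a unit vector $v\in\mathbb R^d\times\mathcal S$, the Cauchy–Schwarz inequality gives
$$\langle\nabla\ell(w)-\nabla\ell(w'),v\rangle=\mathbb E\langle\nabla V(x_w(u))-\nabla V(x_{w'}(u)),x_v(u)\rangle\le\beta\|w-w'\|.$$
Hence $\nabla\ell$ is $\beta$-Lipschitz, as shown in [5]. We also use four classical facts.

1. *Donsker–Varadhan inequality.* For probability measures $q,p$ and measurable $f\ge0$,
$$\mathbb E_qf\le\mathrm{KL}(q\|p)+\log\mathbb E_pe^f.\tag{19}$$

2. *Gaussian Poincaré inequality.* If $f$ is locally Lipschitz with polynomial growth, then $\operatorname{Var}f(u)\le\mathbb E\|\nabla f(u)\|^2$.

3. *Robbins–Siegmund lemma [27].* Let $Y_t,a_t,b_t\ge0$ be adapted, with $\mathbb E[Y_{t+1}\mid\mathcal F_t]\le Y_t-a_t+b_t$ and $\sum b_t<\infty$ almost surely. Then, almost surely, $Y_t$ converges and $\sum a_t<\infty$.

4. *Łojasiewicz inequality [28].* If $f$ is real analytic near $\bar z$, there are $\theta\in(0,1)$ and $c>0$ such that $|f(z)-f(\bar z)|^\theta\le c\|\nabla f(z)\|$ near $\bar z$.

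### B. Proof of Lemma 1

For $a\in\mathbb R^d$, smoothness gives
$$V(x-a)\le V(x)-\langle\nabla V(x),a\rangle+\beta\|a\|^2/2 .$$
Exponentiate the negative of both sides and integrate over $x$. This yields $\mathbb E_\pi e^{\langle\nabla V,a\rangle}\le e^{\beta\|a\|^2/2}$. Averaging over $a\sim\mathcal N(0,(2\beta)^{-1}I)$ gives
$$\mathbb E_\pi e^{\|\nabla V\|^2/(4\beta)}\le2^{d/2}.$$
Now apply (19) with $q=q_w$, $p=\pi$, and $f=\|\nabla V\|^2/(4\beta)$. ∎

### C. Proof of Lemma 2

Let $\omega(u)=1+\|u\|_\infty^2$ for the mean-field family, and $\omega(u)=1+\|u\|^2$ otherwise. Every $G\in\mathbb R^d$ satisfies $\|(G,P(Gu^\top))\|^2\le\omega(u)\|G\|^2$. Since $\mathbb Ee^{u_i^2/4}=\sqrt2$, we have
$$\mathbb E\omega\le4\log\mathbb Ee^{\omega/4}\le\kappa.$$

We first show that every $b$-Lipschitz function $\varphi\ge0$ with $s=\mathbb E\varphi(u)^2$ satisfies
$$\mathbb E[\omega\varphi^2]\le\Gamma(s,b^2):=s\big[\kappa+4\log(1+4b^2/s)\big],\tag{20}$$
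where $\Gamma(0,\cdot)=0$. Assume $s>0$. The Poincaré inequality for $\varphi^2$ gives $\mathbb E\varphi^4\le s^2+4b^2s$. Let $\nu$ have density $\varphi^2/s$ with respect to $\mathcal N(0,I)$. By Jensen's inequality,
$$\mathrm{KL}(\nu\|\mathcal N(0,I))=\mathbb E_\nu\log\frac{\varphi^2}s\le\log\frac{\mathbb E\varphi^4}{s^2}\le\log\Big(1+\frac{4b^2}s\Big).$$
Applying (19) with $q=\nu$ and $f=\omega/4$ proves (20).

The function $\Gamma$ is nondecreasing in both arguments. It is jointly concave, being the perspective of a concave function.

Conditionally on $w$, apply (20) to $\varphi(u)=\|\nabla V(x_w(u))\|$, with $b=\beta\|C\|_{\rm op}$. This gives
$$\mathbb E[\|g\|^2\mid w]\le\Gamma(S(w),b^2)+\kappa\sigma^2\le\Gamma(S(w)+\sigma^2,b^2).$$
By concavity and monotonicity,
$$\mathbb E\|g\|^2\le8\beta M\Big[\kappa+4\log\Big(1+\frac{\beta\,\mathbb E\|C\|_{\rm op}^2}{2M}\Big)\Big].$$
The distance hypothesis and $2M\ge1$ imply
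$$\big(\beta\,\mathbb E\|C\|_{\rm op}^2/(2M)\big)^{1/2}\le\sqrt\beta\|C_0\|_{\rm op}+2t .$$
Since $\log(1+x^2)\le2\log(1+x)$ for $x\ge0$, (11) follows.

For (12), put $v=w-w'$. The left-hand side is at most $\beta^2\mathbb E[\omega\|x_v(u)\|^2]$. Apply (20) with $\varphi=\|x_v(u)\|$ and $s=b^2=\|v\|^2$. The result follows from $\kappa+4\log5\le\Lambda_1$. ∎

### D. Proof of Lemma 3

Smoothness and Lemma 1 give
$$S(w)\le2S(\hat w)+2\beta^2\|w-\hat w\|^2\le8\beta\big(F(\hat w)+d/2\big)+2\beta^2\|w-\hat w\|^2,$$
which implies (13a).

By (7), $\hat w=\operatorname{prox}_{\gamma h}(\hat w+\gamma\nabla h(\hat w))$. Also $\nabla h(\hat w)=2\beta(w-\hat w)-\nabla\ell(\hat w)$. Nonexpansiveness yields
$$\|w^+-\hat w\|\le\big\|(1-2\beta\gamma)(w-\hat w)-\gamma(\nabla\ell(w)-\nabla\ell(\hat w))-\gamma(g-\nabla\ell(w))\big\|.$$
The first two terms together have norm at most $(1-\beta\gamma)\|w-\hat w\|$. The third has mean zero. This proves (13b).

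Next, $\Phi(w^+)\le F(\hat w)+\beta\|w^+-\hat w\|^2$. Combining this with (13b), (6), and $1-(1-\beta\gamma)^2\ge\frac32\beta\gamma$ proves (13c).

For (13d), we may assume $\mathcal G:=\mathcal G(w)\le\sqrt\beta/2$, since otherwise $\beta<4\mathcal G^2$. Let $s$ be the smallest eigenvalue of $\hat C$. Choose a corresponding unit eigenvector $v$ with $vv^\top\in\mathcal S$. Write $u=u_\perp+\zeta v$, where $\zeta=\langle u,v\rangle$ is independent of $u_\perp$. The derivative of $F$ at $\hat w$ in the unit direction $(0,vv^\top)$ is
$$\mathbb E\big[\zeta\,\langle\nabla V(x_{\hat w}(u))-\nabla V(x_{\hat w}(u_\perp)),v\rangle\big]-\frac1s\le\beta s-\frac1s.$$
Hence $1/s-\beta s\le\sqrt\beta/2$, which forces $s\ge3/(4\sqrt\beta)$.

Since $\|C-\hat C\|_F\le1/(4\sqrt\beta)$, we obtain $C\succeq I/(2\sqrt\beta)$. Therefore $\|C^{-1}-\hat C^{-1}\|_F\le\frac83\beta\|C-\hat C\|_F$, and
$$\|\nabla F(w)\|\le\mathcal G+\tfrac{11}3\beta\|w-\hat w\|\le3\mathcal G.\qquad∎$$

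### E. Proof of Theorem 3

**Lemma 5.** Under Assumption 1, the sublevel sets of $F$ are compact subsets of $\mathcal W$, and $F$ is real analytic on $\mathcal W$.

*Proof.* Fix $M\ge0$. Choose $R$ so that $A=\{x:\|x\|>R\}$ has $\pi(A)\le e^{-4(M+1)}$. Applying (19) with $f=\mathbf 1_A\log(1/\pi(A))$ gives
$$q_w(A)\log(1/\pi(A))\le F(w)+\log2 .$$
Thus $F(w)\le M$ implies $q_w(A)\le1/4$.

For each unit vector $v$, the law $\mathcal N(\langle v,m\rangle,\|C^\top v\|^2)$ then gives mass at least $3/4$ to $[-R,R]$. Its median lies in this interval, and its density is at most $1/(2\|C^\top v\|)$. Hence $\|m\|\le R$ and $\|C\|_{\rm op}\le4R/3$. The sublevel set is also closed, because $F$ is lower semicontinuous.

With $H=(CC^\top)^{-1}$ and $a=Hm$,
$$\ell(w)=\frac{\int V(x)e^{a^\top x-x^\top Hx/2}\,dx}{\int e^{a^\top x-x^\top Hx/2}\,dx}.$$
As $|V|$ grows at most quadratically, both integrals converge locally uniformly for complex $(a,H)$ with $\operatorname{Re}H\succ0$. They are therefore holomorphic. Since $(a,H)$ is rational in $w$, the function $\ell$ is real analytic on $\mathcal W$. So is $h$. ∎

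**(i) Boundedness.** The stepsize condition gives $\sup_tM_t<\infty$. By (14c), $\sum_t\gamma_t^2\mathbb E\|g_t\|^2<\infty$. By (13c) and the Robbins–Siegmund lemma, almost surely $\Phi(w_t)$ converges and $\sum_t\gamma_t\mathcal G(w_t)^2<\infty$.

Put $\eta_t=g_t-\nabla\ell(w_t)$. The martingale $\sum_t\gamma_t\eta_t$ is bounded in $L^2$. Its tails $R_t=\sum_{j\ge t}\gamma_j\eta_j$ thus tend to zero almost surely. Fix an outcome with all these properties.

Both $F(\hat w_t)$ and $\beta\|w_t-\hat w_t\|^2$ are at most $\Phi(w_t)$. By Lemma 5, all $\hat w_t$ lie in a compact convex set $\mathcal K\subset\mathcal W$, and $w_t$ is bounded. Choose $r>0$ so that the closed $r$-neighborhood $\mathcal K_r$ of $\mathcal K$ lies in $\mathcal W$. Let $B$ bound $\|\nabla\ell(w_t)\|+\|\nabla h(v)\|$ over all $t$ and all $v\in\mathcal K_r$.

**(ii) Vanishing gradients.** Let $z_t=w_t-R_t$. The update can be written as
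$$w_{t+1}=\operatorname{prox}_{\gamma_th}\big(z_t+R_{t+1}-\gamma_t\nabla\ell(w_t)\big).\tag{21}$$
For $v\in\mathcal K$ and large $t$, the point $v'=v+R_{t+1}$ lies in $\mathcal K_r$. By (7), it equals $\operatorname{prox}_{\gamma_th}(v'+\gamma_t\nabla h(v'))$. Comparing with (21) gives
$$\|z_{t+1}-v\|\le\|z_t-v\|+B\gamma_t.\tag{22}$$

Fix $\tau>0$. For large $t$, let $k$ be the largest index with $\sum_{j=k}^{t-1}\gamma_j\ge\tau$. As $t\to\infty$, we have $k\to\infty$, and this sum is eventually at most $2\tau$. Choose $s\in\{k,\dots,t-1\}$ minimizing $\mathcal G(w_s)$. Then
$$\tau\,\mathcal G(w_s)^2\le\sum_{j\ge k}\gamma_j\mathcal G(w_j)^2\to0 .$$
Iterating (22) with $v=\hat w_s$ yields
$$\|w_t-\hat w_s\|\le\|R_t\|+\|R_s\|+\|w_s-\hat w_s\|+2B\tau=2B\tau+o(1).$$
Here $\nabla F(\hat w_s)\to0$, the number $\tau$ is arbitrary, and $\nabla F$ is Lipschitz on $\mathcal K_r$. It follows that $\operatorname{dist}(w_t,\mathcal K)\to0$ and $\nabla F(w_t)\to0$. This proves the first assertion.

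**(iii) Convergence to one point.** Let $\gamma_t=\gamma_0(t+1)^{-\alpha}$ with $\alpha\in(3/4,1]$. Choose $\rho$ with $1-\alpha<\rho<\alpha-1/2$. By (14c), the martingale $\sum_t(t+1)^\rho\gamma_t\eta_t$ is bounded in $L^2$ and converges almost surely. Summation by parts gives $\|R_t\|=\mathcal O(t^{-\rho})$.

From now on $t$ is large, so $w_t,z_t\in\mathcal K_r$. By (7) and (21),
$$z_{t+1}=z_t-\gamma_t\big(\nabla\ell(w_t)+\nabla h(w_{t+1})\big).$$
In particular, $\|z_{t+1}-z_t\|\le B\gamma_t$. Since $\nabla\ell$ and $\nabla h$ are Lipschitz on $\mathcal K_r$, there is $K>0$ such that
$$z_{t+1}=z_t-\gamma_t(\nabla F(z_t)+e_t),\qquad\|e_t\|\le\varepsilon_t:=Kt^{-\rho}.$$
Smoothness of $F$ on $\mathcal K_r$ and $\gamma_t\to0$ give
$$F(z_{t+1})\le F(z_t)-\frac{\gamma_t}2\|\nabla F(z_t)\|^2+\frac{\gamma_t}2\varepsilon_t^2.$$

Set $U_t=\sum_{j\ge t}\gamma_j\varepsilon_j^2=\mathcal O(t^{1-\alpha-2\rho})$ and $N_t=\|\nabla F(z_t)\|+\varepsilon_t$. The sequence $F(z_t)+U_t$ decreases by at least $\gamma_tN_t^2/4$ at each step. Let $F_\infty$ be its limit, and put $Y_t=F(z_t)+U_t-F_\infty>0$.

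The limit set of $z_t$ is compact, and $F=F_\infty$ on it. Cover it by finitely many Łojasiewicz neighborhoods. This gives $\theta<1$ and $c>0$ with
$$|F(z_t)-F_\infty|^\theta\le c\|\nabla F(z_t)\|.$$
Since $F(z_t)\to F_\infty$, we may increase $\theta$. Take $\theta\ge\rho/(\alpha+2\rho-1)$, which is possible because $\alpha+\rho>1$. Then $U_t^\theta=\mathcal O(\varepsilon_t)$, so $Y_t^\theta\le c'N_t$ for some $c'>0$. By concavity,
$$Y_t^{1-\theta}-Y_{t+1}^{1-\theta}\ge(1-\theta)\frac{Y_t-Y_{t+1}}{Y_t^\theta}\ge\frac{1-\theta}{4c'}\gamma_tN_t\ge\frac{1-\theta}{4c'}\|z_{t+1}-z_t\|.$$
Summing shows that $z_t$ has finite length. Hence $z_t$ and $w_t$ converge, and the limit is stationary by (ii). ∎

### F. Proof of Theorem 4

Write $\Lambda=\Lambda_T$ and $Q=8\beta\Lambda D$. Put $e_t=v_t-\nabla\ell(w_t)$ and $\delta_t=w_{t+1}-w_t$. The parameters satisfy
$$\frac1T\le\lambda\le1,\qquad\beta\gamma\le\frac14,\qquad\frac{2\Lambda\beta^2}\lambda=\frac1{8\gamma^2},\qquad\gamma\lambda TQ=\frac23D.\tag{23}$$
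The number of gradient evaluations is at most $\lceil1/\lambda\rceil+2T\le3T$.

By (7), $\nabla h(w_{t+1})=-v_t-\delta_t/\gamma$. Smoothness of $\ell$ and convexity of $h$ give
$$F(w_{t+1})-F(w_t)\le-\langle e_t,\delta_t\rangle-\Big(\frac1\gamma-\frac\beta2\Big)\|\delta_t\|^2\le\frac\gamma2\|e_t\|^2-\frac3{8\gamma}\|\delta_t\|^2.\tag{24}$$

Let $\eta(w)=g(w;u_{t+1})-\nabla\ell(w)$. Then
$$e_{t+1}=(1-\lambda)e_t+\lambda\eta(w_{t+1})+(1-\lambda)\big(\eta(w_{t+1})-\eta(w_t)\big).$$
The last two terms have conditional mean zero. By (12),
$$\mathbb E\|e_{t+1}\|^2\le(1-\lambda)\mathbb E\|e_t\|^2+2\lambda^2\mathbb E\|g(w_{t+1};u_{t+1})\|^2+2\Lambda\beta^2\mathbb E\|\delta_t\|^2.\tag{25}$$

We prove by induction that $\mathbb E\|g(w_t;u)\|^2\le Q$ for $t\le T$, where $u$ is a fresh sample. At $t=0$, this follows from Lemmas 1 and 2 with $M=D$. In particular, $\mathbb E\|e_0\|^2\le\lambda Q$.

Suppose that the claim holds up to some $t<T$. Let $A_t=\sum_{s\le t}\mathbb E\|\delta_s\|^2$, which is finite by alternating use of (24) and (25). Summing (25) over $s<t$ and using (23) gives
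$$\sum_{s\le t}\mathbb E\|e_s\|^2\le Q+2\lambda TQ+\frac{A_t}{8\gamma^2}\le\frac{2D}\gamma+\frac{A_t}{8\gamma^2}.\tag{26}$$
Summing (24) and inserting (26) gives
$$\mathbb EF(w_{t+1})+\frac{A_t}{4\gamma}\le F(w_0)+D.$$
Hence $\mathbb ES(w_{t+1})\le8\beta D$ by Lemma 1. Also $A_t\le8\gamma D\le2D/\beta$, so
$$\|w_{t+1}-w_0\|_{L^2}\le\sqrt{(t+1)A_t}\le2(t+1)\sqrt{D/\beta}.$$
Lemma 2 with $M=D$ proves the claim at $t+1$.

Taking $t=T-1$ gives $A_{T-1}\le8\gamma D$, and then $\sum_{s<T}\mathbb E\|e_s\|^2\le3D/\gamma$ by (26). Finally,
$$\nabla F(w_{s+1})=\nabla\ell(w_{s+1})-\nabla\ell(w_s)-e_s-\delta_s/\gamma,$$
so $\|\nabla F(w_{s+1})\|^2\le2\|e_s\|^2+\frac{25}{8\gamma^2}\|\delta_s\|^2$. Therefore
$$\frac1T\sum_{t=1}^T\mathbb E\|\nabla F(w_t)\|^2\le\frac{31D}{\gamma T}=124\cdot3^{1/3}\beta D\Big(\frac\Lambda T\Big)^{2/3},$$
and $124\cdot3^{1/3}<180$. ∎
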